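\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\sT}{\mathsf T}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\bj}{\mathbf j}
\newcommand{\bs}{\mathbf s}
\newcommand{\fd}{\mathfrak d}
\newcommand{\la}{\lambda}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
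\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pr}{pr}

\title[Irreducible characters of queer $q$-Schur superalgebras]{Irreducible characters of queer $q$-Schur superalgebras at a $p$-th root of unity and in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{queer $q$-Schur superalgebra, Hecke--Clifford superalgebra, supergroup $Q(n)$, Lusztig's conjecture, decomposition numbers}
\subjclass[2020]{20G43, 20G05, 20C08, 20C25, 17B37}

\begin{document}

\begin{abstract}
The queer $q$-Schur superalgebra at a $p$-th root of unity reduces modulo $p$ to the Schur superalgebra of the supergroup $Q(n)$. We prove the type $Q$ analogue of the theorem of Andersen, Jantzen and Soergel. For fixed $n$ and all large primes $p$, the restricted irreducible representations of $Q(n)$ have the same characters as their quantum counterparts, and these characters are computed from a finite table of multiplicities which is independent of $p$. No typicality assumption is made. We prove the same two statements for the spin blocks of symmetric groups with a bounded number of nodes of residue $0$.

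For typical weights we also obtain an explicit character formula. It shows that the lower bound on $p$ must grow at least exponentially with $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The irreducible characters of a reductive group in characteristic $p$ can be approached through its quantum group. Lusztig conjectured, and Andersen, Jantzen and Soergel \cite{AJS} proved for large $p$, that the simple modules of restricted highest weight have the same characters as the simple modules of the quantum group at a $p$-th root of unity. They also proved that the multiplicities which determine these characters are independent of $p$. In type $A$ this is a theorem on $q$-Schur algebras, closely related to James's conjecture for symmetric groups. Williamson \cite{Wi} showed that $p$ has to be exponentially large in the rank.

For the supergroup $Q(n)$, Brundan and Kleshchev \cite{BK1,BK2} classified the simple modules in odd characteristic, related them to spin representations of symmetric groups, and reduced the character problem to restricted weights. On the quantum side, Du and Wan \cite{DW} defined over any ring the queer $q$-Schur superalgebras $\cQ_q(n,r)$, which govern the polynomial representations of Olshanski's quantum queer supergroup \cite{Ol}. Du, Gu, Li and Wan \cite{DGLW1,DGLW2} derived multiplication formulas for them and used these to realise the quantum supergroup. Presentations and a Frobenius morphism were recently given by Fu and Sun \cite{FS}. A stated goal of \cite{DGLW1,DGLW2} is the representation theory at roots of unity. To our knowledge, it was not known whether that theory computes the modular characters of $Q(n)$, or whether these characters behave uniformly in $p$.

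In this paper we answer both questions. Let $\zeta$ be a primitive $p$-th root of unity in characteristic $0$. Fix positive integers $n,w,M$, and let $p$ be large with respect to them. We prove the following.
\begin{enumerate}
\item For $r\le wp$, reduction modulo $p$ is a bijection from the simple $\cQ_\zeta(n,r)$-supermodules to the simple polynomial $Q(n)$-supermodules of degree $r$ (Theorem \ref{main}). The case $w=n^2$ covers all restricted weights.
\item The multiplicities of irreducible characters in the baby Verma characters of $Q(n)$ depend only on the \emph{pattern} of the two weights, a notion which does not involve $p$ (Theorem \ref{indep}). Consequently, the restricted irreducible characters for one large prime determine those for all larger primes.
\item A spin block of a symmetric group whose content has at most $M$ nodes of residue $0$ has the same decomposition matrix, in the Sergeev superalgebra normalisation, as the corresponding block of the Hecke--Clifford superalgebra at $\zeta$. The columns of this matrix are independent of $p$ in the same sense (Corollary \ref{spin} and Theorem \ref{columns}).
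\end{enumerate}
For typical $\la$ and every odd prime $p>n^2$, we also prove (Theorem \ref{typical}) that
\[
\ch L(\la)=2^{\lceil n/2\rceil}\prod_{i<j}(x_i+x_j)\cdot\ch L_{GL_n}(\la-\rho),\qquad \rho=(n-1,\dots,1,0).
\]
It follows that (1) implies Lusztig's character formula for $SL_n$, so that no subexponential bound on $p$ is possible (Corollary \ref{sharp}). We do not make our bound explicit, and we do not give a closed formula for the atypical multiplicities.

The main difficulty is that there is no Kazhdan--Lusztig formula with which both sides could be compared. The canonical basis prediction of Leclerc and Thibon \cite{LT} for spin decomposition numbers is false (see \cite{Fa}), and Tsuchioka found a similar failure for category $\mathcal O$ (see \cite{BD}). By Kang, Kashiwara and Tsuchioka \cite{KKT}, the two algebras in (3) are described by one quiver Hecke superalgebra over two different fields. But its Dynkin diagram $A^{(2)}_{p-1}$ grows with $p$, so one cannot simply discard finitely many primes. In type $A$, quivers of different sizes can be compared by subdividing an edge; see \cite{RW,Qi}. In type $Q$, a row of a partition runs through the Dynkin diagram in both directions, and we use a different method.

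We cut residue sequences into \emph{runs} of consecutive residues. Every simple module in the blocks of (3) turns out to be a quotient of a module induced from boundedly many runs (Theorem \ref{runs}). We compute the crossing of two runs on such an induced module, after attaching a spectral parameter to each run as in \cite{KKK}. Every residue which is not near the end of a run contributes the factor $1$, so only finitely many matrices occur as $p$ varies (Theorem \ref{uniform}). This gives (3). To pass to $Q(n)$, we prove a double centraliser property for the part of tensor space which begins with a Steinberg supermodule (Theorem \ref{DC}).

The sections are arranged as follows. In \S2 we recall the superalgebras and the results of Brundan and Kleshchev. Runs are introduced in \S3, and the formulas for their crossings are derived in \S4. The Hecke--Clifford superalgebra is treated in \S5, and the double centraliser property in \S6. We prove (1) and (2) in \S7. The last section deals with typical weights.

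\medskip
{\bf Some notation.} Modules are finite dimensional unless they are defined over a ring, and simple supermodules are counted up to parity change. Characters are Laurent polynomials in $x_1,\dots,x_n$, and $s_\gamma$ is the Weyl character of $GL_n$ with highest weight $\gamma$. Thus $s_\rho=\prod_{i<j}(x_i+x_j)$. The dominance order on $\ZZ^n$ is written $\le$. The words \emph{bounded} and \emph{large} refer to bounds which depend only on the fixed integers $n,w,M,c$, and not on $p$ or on the size of the Dynkin diagram.

\section{The queer $q$-Schur superalgebra and its reduction modulo $p$}

Let $p=2\ell+1$ be a prime. Let $K=\overline{\mathbb Q}_p$, with valuation ring $\cO$ and residue field $\kk=\overline{\mathbb F}_p$. The ring $\cO$ is henselian, and its finitely generated torsion-free modules are free. Fix a primitive $p$-th root of unity $\zeta\in\cO$. Its image in $\kk$ is $1$.

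Let $A$ be an $\cO$-algebra which is free of finite rank. We say that $A$ has \emph{trivial decomposition map} if reduction gives a bijection from the simple $A_K$-modules to the simple $A_\kk$-modules. If $A$ is a superalgebra, this bijection commutes with twisting by the parity automorphism, so it also gives a bijection of simple supermodules.

\begin{lem}\label{triv}
If $\dim A_K/\rad A_K=\dim A_\kk/\rad A_\kk$, then $A$ has trivial decomposition map. The latter property passes to $eAe$, for an idempotent $e$, and to $\cO$-free quotients of $A$.
\end{lem}
\begin{proof}
The ideal $J=A\cap\rad A_K$ is nilpotent and $A/J$ is free. By the hypothesis, $(A/J)_\kk$ is semisimple. Lifting matrix units shows that $A/J$ is a product of matrix algebras over $\cO$. For the second assertion, note that the simple modules of $eA_Ke$, or of a quotient of $A_K$, have simple and pairwise distinct reductions. Every simple module over $\kk$ occurs in the reduction of the regular module.
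\end{proof}

For a commutative ring $F$ and $q\in F^\times$, the Hecke--Clifford superalgebra $\cH_r(q;F)$ is generated by even elements $T_1,\dots,T_{r-1}$ and anticommuting odd elements $c_1,\dots,c_r$. The relations are the braid relations and
\[
(T_i-q)(T_i+1)=0,\quad c_i^2=-1,\quad T_ic_i=c_{i+1}T_i,\quad T_ic_j=c_jT_i\ \ (j\ne i,i+1).
\]
For a composition $\la$ of $r$ with $n$ parts, let $x_\la=\sum_{u\in\mathfrak S_\la}T_u$. Put
\[
\TT(n,r)=\bigoplus_\la x_\la\cH_r(q;F),\qquad \cQ_q(n,r;F)=\End_{\cH_r(q;F)}\TT(n,r).
\]
By \cite{DW}, the superalgebra $\cQ_q(n,r;F)$ is free and commutes with base change. It contains the $q$-Schur algebra, and hence the weight idempotents. The module $\TT(n,r)$ is induced from the $q$-tensor space of the Hecke algebra. Therefore $\TT(n,r+s)\cong\TT(n,r)\otimes\TT(n,s)$ over $\cH_r\otimes\cH_s$, and we obtain a homomorphism
\begin{equation}\label{Delta}
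\Delta:\cQ_q(n,r+s;F)\longrightarrow\cQ_q(n,r;F)\otimes\cQ_q(n,s;F).
\end{equation}

For $q=1$, we have $\TT(n,r)=V^{\otimes r}$, where $V$ is the natural $Q(n)$-supermodule. Then $\cQ_1(n,r;F)$ is dual to the space of polynomial functions of degree $r$ on $Q(n)$, and $\Delta$ is dual to multiplication \cite{BK1}. By Sergeev duality \cite{Se}, the simple $\cH_r(1;K)$-supermodules $S(\la)$ are indexed by the strict partitions of $r$. Those with at most $n$ parts correspond to the simple $\cQ_1(n,r;K)$-supermodules $L_0(\la)$. If $\la$ has $n$ positive parts, then
\begin{equation}\label{L0}
\ch L_0(\la)=2^{\lceil n/2\rceil}s_\rho\,s_{\la-\rho}.
\end{equation}

Call $\la\in\ZZ^n$ \emph{$p$-strict} if $\la_i\ge\la_{i+1}$ for $i<n$, with equality only if $p\mid\la_i$. A $p$-strict partition is \emph{restricted} if $\la_i-\la_{i+1}\le p$ for $i\le n$, with strict inequality when $p\mid\la_i$. Here $\la_{n+1}=0$. Every $\mu\in\ZZ^n$ is uniquely of the form $\mu=\mu^0+p\mu^1$ with $\mu^0$ restricted and $\mu^1\in\ZZ^n$.

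Fill each row of a partition $\la$ with the \emph{residues} $0,1,\dots,\ell-1,\ell,\ell-1,\dots,1,0$, repeated with period $p$. If $i$ occurs $m_i$ times, the \emph{content} of $\la$ is $\cont(\la)=\sum_im_i\alpha_i$. For any $\theta=\sum_{i=0}^\ell m_i\alpha_i$, we write $m_i=m_i(\theta)$ and define $a(\theta)\in\ZZ^\ell$ by
\begin{equation}\label{avector}
a_i=m_{i-1}-m_i\quad(1\le i<\ell),\qquad a_\ell=m_{\ell-1}-2m_\ell.
\end{equation}
A row of length $\equiv\pm i\pmod p$, where $1\le i\le\ell$, contributes $\pm1$ to $a_i$ and $0$ to the other entries. A row of length divisible by $p$ contributes nothing.

\begin{prop}[\cite{BK1,BK2}]\label{BK}
Consider $Q(n)$ over $\kk$.
\begin{enumerate}
\item The simple supermodules $L(\la)$ are indexed by their highest weights, the $p$-strict $\la\in\ZZ^n$. If exactly $h$ entries of $\la$ are prime to $p$, the highest weight space has dimension $2^{\lceil h/2\rceil}$, and the type of $L(\la)$ is given by the parity of $h$. The supermodule $L(\la)$ is polynomial if and only if $\la_n\ge0$.
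\item If $\la,\mu$ are partitions and $L(\la),L(\mu)$ lie in the same block, then $\cont(\la)=\cont(\mu)$. The composition factors of the reduction of $L_0(\la)$ have content $\cont(\la)$.
\item If $\la$ is $p$-strict, then $L(\la)\cong L(\la^0)\otimes L_{GL_n}(\la^1)^{(1)}$, where $(1)$ denotes the Frobenius twist.
\item If $n\ge r$, then $V^{\otimes r}$ is projective over $\cQ_1(n,r;\kk)$, with endomorphism algebra $\cH_r(1;\kk)$.
\end{enumerate}
\end{prop}

We write $\fd=\det^{(1)}$ for the one-dimensional supermodule of weight $(p,\dots,p)$.

\section{Runs in quiver Hecke superalgebras}

In this section and the next, $\ell\ge2$ is any integer. The elements of $I=\{0,\dots,\ell\}$ are called \emph{letters}. The letters $0$ and $\ell$ are \emph{special}, and the others are \emph{ordinary}. We regard the $\alpha_i$ as the simple roots of type $A_{2\ell}^{(2)}$, with $(\alpha_0,\alpha_0)=2$, $(\alpha_\ell,\alpha_\ell)=8$ and $(\alpha_i,\alpha_i)=4$ otherwise.

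Let $\theta\in\sum_i\NN\alpha_i$ have height $r$. The quiver Hecke superalgebra $R_\theta$ of \cite{KKT} is defined over $\ZZ[\frac12]$. Its generators are $y_1,\dots,y_r$, $\psi_1,\dots,\psi_{r-1}$ and orthogonal idempotents $e(\bj)$, one for each word $\bj$ of content $\theta$. The element $y_ke(\bj)$ is odd if $j_k=0$, the element $\psi_ke(\bj)=e(s_k\bj)\psi_k$ is odd if $j_k=j_{k+1}=0$, and otherwise they are even. Generators at disjoint positions supercommute. We also have
\begin{gather}
(\psi_ky_{k+1}-\epsilon y_k\psi_k)e(\bj)=(y_{k+1}\psi_k-\epsilon\psi_ky_k)e(\bj)=\delta_{j_k,j_{k+1}}e(\bj),\label{dot}\\
\psi_k^2e(\bj)=\sQ_{j_k,j_{k+1}}(y_k,y_{k+1})e(\bj),\label{square}
\end{gather}
where $\epsilon=-1$ if $j_k=j_{k+1}=0$ and $\epsilon=1$ otherwise. Here $\sQ_{i,i}=0$, $\sQ_{i,j}=1$ for $|i-j|>1$, $\sQ_{j,i}(u,v)=\sQ_{i,j}(v,u)$, and
\[
\sQ_{i,i+1}(u,v)=u-v\quad(0<i<\ell-1),\qquad \sQ_{0,1}(u,v)=\sQ_{\ell-1,\ell}(u,v)=u^2-v.
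\]
The braid relation for $\psi_k,\psi_{k+1}$ holds on $e(\bj)$ up to a polynomial in the $y$'s, which is zero unless $j_k=j_{k+2}$. There is an anti-involution fixing the generators, which we use to define dual modules. The cyclotomic quotient $R^0_\theta$ is defined by the relations $y_1^{\delta_{j_1,0}}e(\bj)=0$. We call $\bj$ a \emph{word of} a module $Y$ if $e(\bj)Y\ne0$. We ignore the gradings on $R_\theta$-modules.

\begin{prop}\label{KLR}
\begin{enumerate}
\item {\rm(\cite[\S3]{KKT})} The elements $\psi_uy_1^{b_1}\cdots y_r^{b_r}e(\bj)$ form a basis of $R_\theta$, where $\psi_u$ is defined by any reduced expression of $u\in\mathfrak S_r$.
\item {\rm(\cite{KKO})} Over a field of characteristic $\ne2$, the induction and restriction functors $F_i,E_i$ between the algebras $R^0_\theta$ are exact. They make the complexified Grothendieck groups of projective modules, and of all modules, into copies of the basic representation $V(\Lambda_0)$. The algebra $R^0_\theta$ corresponds to the weight $\Lambda_0-\theta$.
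\item {\rm(\cite[\S\S3--5]{KKT}; see also \cite{BK3,KL})} Let $p=2\ell+1$ be prime and let $F$ be $K$ or $\kk$. Then $\cH_r(\zeta;F)=\bigoplus_\theta\cH_\theta(F)$, according to the residues attached to the Jucys--Murphy elements, and $\cH_\theta(F)$ is Morita superequivalent to the tensor product of $R^0_\theta(F)$ with a Clifford superalgebra of rank $m_0$. The simple $R_\theta^0(F)$-modules $D$ correspond bijectively to the simple $\cH_\theta(F)$-supermodules $D^\cH$. The type of $D^\cH$ is given by the parity of $m_0$, and its generalised eigenspace with residue sequence $\bj$ has dimension $2^{r-\lfloor m_0/2\rfloor}\dim e(\bj)D$.
\end{enumerate}
\end{prop}

With the notation \eqref{avector}, we have $(\theta,\theta)=2\sum_ia_i^2$, $(\Lambda_0,\theta)=m_0$ and $2m_\ell=m_0-\sum_ia_i$. No weight of $V(\Lambda_0)$ is longer than $\Lambda_0$. Hence
\begin{equation}\label{norm}
R^0_\theta\ne0\quad\Longrightarrow\quad\sum_i|a_i|\le\sum_ia_i^2\le m_0\ \text{ and }\ m_\ell\le m_0.
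\end{equation}

\begin{defn}
A \emph{run} is either a single letter, or a word $(x,x+1,\dots,x')$ or $(x',x'-1,\dots,x)$ with $0<x<x'<\ell$. Runs of the last two kinds are called \emph{increasing} and \emph{decreasing}. The \emph{complexity} of a word is the least number of runs of which it is a concatenation.

Let $\bs=(\bs_1,\dots,\bs_m)$ be a sequence of runs, and write $e(\bs)$ for the idempotent of their concatenation. A \emph{run vector of type $\bs$} in a module $Y$ is a nonzero vector in $e(\bs)Y$ which is killed by every $y_k$, and by $\psi_k$ whenever the positions $k,k+1$ lie in the same run.
\end{defn}

For example, for $\ell\ge3$ the residues of a row of length $p+3$ form the word
\[
(0)(1,\dots,\ell-1)(\ell)(\ell-1,\dots,1)(0)(0)(1,2).
\]
Its complexity is $7$, whatever the value of $p$.

\begin{thm}\label{runs}
Suppose $m_0(\theta)\le M$. Over an algebraically closed field of characteristic $\ne2$, every simple $R^0_\theta$-module $D$ contains a run vector whose type has at most $2M(M+1)$ runs.
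\end{thm}
\begin{proof}
By \eqref{norm}, it is enough to show that $(m_0+m_\ell)(M+1)$ runs suffice. We use induction on $m_0+m_\ell$, the case $\theta=0$ being trivial.

Choose $\beta\in\sum_{0<i<\ell}\NN\alpha_i$ of maximal height such that some word of $D$ ends in a word of content $\beta$. Let $D'\boxtimes D''$ be a simple submodule of the restriction of $D$ to $R_{\theta-\beta}\otimes R_\beta$. Here $R_\beta$ is an ordinary quiver Hecke algebra of type $A_{\ell-1}$. The tensor product of run vectors in $D'$ and $D''$ is a run vector in $D$.

The module $D'$ is an $R^0_{\theta-\beta}$-module. By the maximality of $\beta$, all its words end in a special letter. Choose such a letter $x$, and consider the vectors in $D'$ whose words end in $x$ and which are killed by the last $y_k$. They form a nonzero $R^0_{\theta-\beta-\alpha_x}$-module, and the induction hypothesis applies to a simple submodule of it. Thus it remains to find a run vector in $D''$ with at most $M$ runs.

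Put $a=a(\theta-\beta)$. For $0<i<\ell$, the class $[D']$ is killed by $E_i$ and has $\mathfrak{sl}_2$-weight $a_i-a_{i+1}$. In particular, $a_1\ge\dots\ge a_\ell$. If $D''$ has a word beginning with $i^d$, then $F_i^dD'\ne0$ by adjunction, and so $d\le a_i-a_{i+1}$. By \cite[\S2]{LV}, these inequalities say that the simple module $D''$ factors through the cyclotomic quotient of $R_\beta$ of weight
\[
\sum_{0<i<\ell}(a_i-a_{i+1})\Lambda_i=\sum_b\Lambda_{k_b},\qquad k_b=\#\{i\mid a_i>b\}.
\]
The second sum is over the integers $b$ with $0<k_b<\ell$. Hence $D''$ is a quotient of a Specht module \cite{HM}. By \cite[\S8]{KMR}, this Specht module is an induction product of level one Specht modules $S^{\mu(b)}$ of charges $k_b$, and these are simple and homogeneous.

All residues of $\mu(b)$ lie in $[1,\ell-1]$, so $\mu(b)$ has at most $k_b$ rows and at most $\ell-k_b$ columns. In $S^{\mu(b)}$, the basis vector of the tableau filled along rows is a run vector with one run for each row. The same is true for columns. Use rows if $b\ge0$ and columns if $b<0$. The tensor product of these vectors generates the induction product, so its image in $D''$ is a run vector. The number of runs is at most
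\[
\sum_{b\ge0}k_b+\sum_{b<0}(\ell-k_b)\le\sum_i|a_i|\le M.\qedhere
\]
\end{proof}

For a word $\bj$, put $f_\bj=f_{j_r}\cdots f_{j_1}$, a monomial in the Chevalley generators.

\begin{lem}\label{span}
Let $v\in V(\Lambda_0)$ be a weight vector killed by $f_1,\dots,f_\ell$, and suppose $m_0(\theta)\le M$. Then the span of the vectors $f_\bj v$ of weight $\Lambda_0-\theta$ is spanned by those for which $\bj$ has complexity at most $M(4M+2)$.
\end{lem}
\begin{proof}
Put $(i_1,\dots,i_{2\ell-1})=(1,\dots,\ell,\dots,1)$, $g_1=f_0$ and $g_{k+1}=[f_{i_k},g_k]$. The $g_k$ span the natural module for the subalgebra $\mathfrak{sp}_{2\ell}$ with simple roots $\alpha_1,\dots,\alpha_\ell$. Moving $f_1,\dots,f_\ell$ to the right, we can therefore write $f_\bj v$ as a combination of products of at most $M$ elements $g_k$ applied to $v$.

Now expand the commutators. The word of a monomial in $g_k$ consists of a reversed subsequence of $(i_1,\dots,i_{k-1})$, then $0$, then the complementary subsequence. So it is made of at most two special letters and four strictly monotone words in ordinary letters. A strictly monotone word with $b$ maximal runs changes exactly $2b$ entries of the vector $a$. If the whole product is nonzero on $v$, then by \eqref{norm} the vector $a$ has at most $M$ nonzero entries both before and after this change. Hence $b\le M$.
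\end{proof}

For fixed $M$, we call a word \emph{tame} if its complexity is at most $8M(M+1)$. Let $v_0$ be the highest weight vector. The class of $R^0_\theta e(\bj)$ is $f_\bj v_0$, and its pairing with the class of a module $Y$ is $\dim e(\bj)Y$. The case $v=v_0$ of the lemma gives the following.

\begin{cor}\label{LI}
Suppose $m_0(\theta)\le M$. As $D$ runs over the simple $R^0_\theta$-modules, the functions $\bj\mapsto\dim e(\bj)D$ on tame words are linearly independent.
\end{cor}

\section{Some uniform multiplication formulas}

We first say what it means for a quantity to be independent of $\ell$.

\begin{defn}\label{pattern}
Consider data consisting of $\ell$, a fixed number of letters $x_1,\dots,x_d$, and an element of a fixed finite set. The \emph{$C$-pattern} of such a datum records the element of the finite set and, for any two members $x,x'$ of the list $0,\ell,x_1,\dots,x_d$, the sign of $x-x'$ and the number $\min(|x-x'|,C+1)$. A function of the data, or a statement about them, is \emph{uniform} if, for some $C$, it depends only on the $C$-pattern.

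We write an integer as $ap+b$ with $p=2\ell+1$ and $|b|\le\ell$. If $a$ is bounded, we encode the integer by $a$, the sign of $b$ and the letter $|b|$. This defines the $C$-pattern of a tuple of weights or partitions.
\end{defn}

There are finitely many $C$-patterns, so a uniform function takes only finitely many values. Any function of finitely many uniform functions is uniform. The next lemma is the standard Ehrenfeucht--Fra\"iss\'e argument for linear orders.

\begin{lem}\label{EF}
If a statement $P(x_1,\dots,x_d,x)$ is uniform, then so is the statement that it holds for some letter $x$.
\end{lem}
\begin{proof}
Let $P$ depend only on the $C$-pattern. Suppose two data $(\ell,x_1,\dots,x_d)$ and $(\ell',x_1',\dots,x_d')$ have the same $(2C+1)$-pattern, and let $x\in[0,\ell]$. If $x$ is within distance $C$ of a member of the first list, place $x'$ at the same offset from the corresponding member of the second. Otherwise $x$ lies in a gap of length at least $2C+2$. The corresponding gap also has length at least $2C+2$, and we place $x'$ in it at distance more than $C$ from its ends. The extended data have the same $C$-pattern.
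\end{proof}

Thus, any statement built from uniform ones by logical operations and boundedly many quantifiers over letters is uniform. A bounded sequence of runs is encoded by the end letters of the runs, and a position in it by the index of a run and a letter. Equality of words and equality of contents are then uniform statements.

Let $\bs=(\bs_1,\dots,\bs_m)$ be a sequence of runs of total content $\theta$. Let $\mathbb A$ be the $\ZZ[\frac12]$-algebra generated by $t_1,\dots,t_m$, where two distinct generators $t_a,t_b$ anticommute if $\bs_a=\bs_b=(0)$, and commute otherwise. The parabolic subalgebra of $R_\theta$ defined by $\bs$ acts on $\mathbb A$: the idempotent $e(\bs)$ acts as $1$, each $\psi_k$ acts as $0$, and $y_k$ acts as left multiplication by $t_a$ if $k$ is a position of $\bs_a$. Let $\widehat\Pi(\bs)$ be the induced $(R_\theta,\mathbb A)$-bimodule, with generator $v$. Let $\Pi(\bs)$ be its specialisation at $t_1=\dots=t_m=0$. Nonzero homomorphisms from $\Pi(\bs)$ to $Y$ correspond to run vectors of type $\bs$ in $Y$.

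A \emph{shuffle} of $\bs$ is a map $\sT:[1,r]\to[1,m]$ for which the size of $\sT^{-1}(a)$ is the length of $\bs_a$. We call $\sT(k)$ the \emph{label} at $k$. The \emph{word} of $\sT$ is obtained by writing each $\bs_a$, in order, in the positions labelled $a$. The \emph{pieces} of $\sT$ are the maximal intervals on which it is constant; each of them carries a run. Let $u_\sT$ be the permutation defined by $\sT$. By Proposition \ref{KLR}(1), the vectors $\psi_{u_\sT}v$ form an $\mathbb A$-basis of $\widehat\Pi(\bs)$.

\begin{lem}\label{shuffles}
If $m\le c$ and $\bj$ has complexity at most $c$, then at most $2^{c^2}$ shuffles of $\bs$ have word $\bj$, and each of them has at most $c^2$ pieces.
\end{lem}
\begin{proof}
Consider one run of $\bj$. The letters which $\bs_a$ contributes to it are consecutive in $\bs_a$. They are therefore consecutive integers, and they occupy an interval of positions. This bounds the number of pieces. Once the earlier runs of $\bj$ are labelled, the first unused letter of each $\bs_a$ is known. So the labelling of the next run is determined by the set of labels which occur in it.
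\end{proof}

We encode these shuffles by the labels and end letters of their pieces, and order them lexicographically by their codes. Maps between the spaces $e(\bj)\Pi(\bs)$ then have matrices of bounded size, once bases indexed by shuffles are chosen.

Put $z_a=t_a^2$ if $\bs_a=(0)$, and $z_a=t_a$ otherwise. These elements are central in $\mathbb A$. Let $\mathbb A'$ be obtained from $\mathbb A$ by inverting all $z_a-z_b$ with $a\ne b$.

\begin{lem}\label{seminormal}
The module $\widehat\Pi(\bs)\otimes_{\mathbb A}\mathbb A'$ has a basis $\{v_\sT\}$ with the following properties. Suppose $\sT$ has letters $x,x'$ and labels $a,b$ at the positions $k,k+1$, and let $\sT'=\sT\circ s_k$.
\begin{enumerate}
\item We have $y_kv_\sT=\pm v_\sT t_a$.
\item If $x\ne x'$, then $\psi_kv_\sT$ equals $0$ if $a=b$, equals $v_{\sT'}$ if $a<b$, and equals $v_{\sT'}\sQ_{x,x'}(t_a,t_b)$ if $a>b$.
\item If $x=x'\ne0$, then $a\ne b$ and
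\[
\psi_kv_\sT=v_\sT(t_b-t_a)^{-1}+\begin{cases}v_{\sT'},&\text{if }a<b;\\-v_{\sT'}(t_a-t_b)^{-2},&\text{if }a>b.\end{cases}
\]
\item If $x=x'=0$, then $\psi_kv_\sT\in v_\sT\mathbb A'+v_{\sT'}\mathbb A'$.
\end{enumerate}
The sign in {\rm(1)} and the coefficients in {\rm(4)} depend only on $a$ and on the sequence of labels of the letters $0$ in $\sT$.
\end{lem}
\begin{proof}
A reduced expression of $u_\sT$ induces a reduced expression of the permutation of the letters $0$. Changing the expression changes $\psi_{u_\sT}v$ by terms from shorter shuffles and by a sign. Signs come only from commuting two odd crossings, so the sign depends only on the two induced expressions. Fix one reduced expression for each permutation of the letters $0$, and use it to normalise the sign of $\psi_{u_\sT}v$.

Let $Y_k$ act on $e(\bj)$ as $y_k^2$ if $j_k=0$, and as $y_k$ otherwise. The $Y_k$ commute. They are triangular on the basis $\psi_{u_\sT}v$, with diagonal entries $z_{\sT(k)}$. Hence there is a unique joint eigenvector $v_\sT$ whose leading term is the normalised $\psi_{u_\sT}v$, and the joint eigenspace is $v_\sT\mathbb A'$. Since $y_k$ preserves this eigenspace, (1) follows by comparing leading terms.

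By \eqref{dot}, the vector $\psi_kv_\sT$ has components only in the eigenspaces of $\sT$ and $\sT'$. If $x\ne x'$, it has the eigenvalues of $\sT'$, and its word is obtained by exchanging $x$ and $x'$. For $a=b$ there is no such eigenvector. If $x=x'$, then $a\ne b$ since a run has distinct letters. The coefficient of $v_\sT$ is then determined by \eqref{dot}, which for $x=0$ gives $(\psi_ky_{k+1}^2-y_k^2\psi_k)e(\bj)=(y_{k+1}-y_k)e(\bj)$. In all cases, the coefficient of $v_{\sT'}$ is found from leading terms if $a<b$, and then from \eqref{square} if $a>b$.
\end{proof}

Suppose $\bj=\bj'AB\bj''$, where $A$ and $B$ are runs. Let $X(A,B)$ be the product of the $\psi_k$ which move the letters of $B$, one at a time, to the left past $A$, applied to $e(\bj)$. If $A$ and $B$ are both decreasing, we include in $X(A,B)$ a factor $-1$ for each letter which they have in common.

\begin{thm}\label{uniform}
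The modules $\Pi(\bs)$ have $\ZZ[\frac12]$-bases $\{b_\sT\}$ with the following property. Fix $c$, and let $\bs$ and $\bj$ be given by at most $c$ runs each. Then the matrices of
\[
y_k:e(\bj)\Pi(\bs)\to e(\bj)\Pi(\bs)\quad\text{and}\quad X(A,B):e(\bj'AB\bj'')\Pi(\bs)\to e(\bj'BA\bj'')\Pi(\bs)
\]
are uniform functions of $(\bs,\bj,k)$ and $(\bs,\bj',A,B,\bj'')$. The same holds for the dual modules $\Pi(\bs)^*$.
\end{thm}
\begin{proof}
We first work with the basis $\{v_\sT\}$. Lemma \ref{seminormal} settles the case of $y_k$ and the case $A=B=(0)$. In the remaining cases no two letters $0$ cross. We compute the coefficient of $v_{\sT'}$ in $X(A,B)v_\sT$, leaving out at first the sign in the definition of $X(A,B)$.

Let $\alpha(x),\beta(x)$ be the labels in $\sT$ of the letter $x$ of $A$ and of $B$, and let $\alpha'(x),\beta'(x)$ be their labels in $\sT'$. At a crossing, the labels move with the letters, except in the first term of Lemma \ref{seminormal}(3). A letter occurs at most once in each of $A,B$. So the coefficient is zero unless $\sT$ and $\sT'$ agree outside $A$ and $B$, and each letter $x$ behaves in one of two ways:
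\begin{itemize}
\item $x$ \emph{passes}: its labels are unchanged;
\item $x$ \emph{bounces}: it occurs in both runs, and $\alpha'(x)=\beta(x)$, $\beta'(x)=\alpha(x)$.
\end{itemize}
In that case exactly one term of the expansion contributes. It is a product of factors $\gamma(x,x')$, one for the crossing of each $x\in A$ with each $x'\in B$. At this crossing, $x$ has label $\alpha'(x)$ if it has already met the letter $x$ of $B$, and label $\alpha(x)$ otherwise. The label of $x'$ is found in the same way. Thus $\gamma(x,x')$ is a uniform function of the data and of $x,x'$. By Lemma \ref{EF}, the vanishing of the coefficient is a uniform statement.

Assume that the coefficient is nonzero, and put $\gamma(x,x')=1$ if there is no such crossing. Then $\gamma(x,x')=1$ whenever $|x-x'|>1$. The coefficient is therefore $\prod_xg(x)$, where
\[
g(x)=\gamma(x,x)\,\gamma(x,x+1)\,\gamma(x+1,x).
\]
Call $x$ \emph{inner} if neither $x$ nor $x+1$ is an end letter of $A$, of $B$, or of a piece of $\sT$ or $\sT'$. All but boundedly many letters are inner. For inner $x$ we have $g(x)=1$, unless both $x$ and $x+1$ occur in both runs. If they do, they are ordinary letters, they have the same labels $\alpha,\beta$, and they both pass or both bounce. There are three cases.

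\smallskip\noindent
{\bf Case 1 ($x$ passes).} If $\alpha<\beta$, all three factors are $1$. If $\alpha>\beta$, then
\[
g(x)=-(t_\alpha-t_\beta)^{-2}(t_\alpha-t_\beta)(t_\beta-t_\alpha)=1.
\]

If $x$ bounces, then $\bs_\alpha$ has the direction of $A$ by $\sT$, and the direction of $B$ by $\sT'$. So $A$ and $B$ have the same direction. Also $\gamma(x,x)=(t_\beta-t_\alpha)^{-1}$.

\smallskip\noindent
{\bf Case 2 ($x$ bounces, increasing runs).} The crossing $(x+1,x)$ has labels $(\alpha,\beta)$, and the crossing $(x,x+1)$ has labels $(\beta,\alpha)$. One of them contributes $1$ and the other $t_\beta-t_\alpha$. Hence $g(x)=1$.

\smallskip\noindent
{\bf Case 3 ($x$ bounces, decreasing runs).} The crossing $(x,x+1)$ has labels $(\alpha,\beta)$, and the crossing $(x+1,x)$ has labels $(\beta,\alpha)$. One of them contributes $1$ and the other $t_\alpha-t_\beta$. Hence $g(x)=-1$.

\smallskip
To remove this sign, let $\kappa_x(\sT)$ be the number of pairs of positions $k<k'$, both with letter $x$, such that $\sT(k)>\sT(k')$ and both $\bs_{\sT(k)}$ and $\bs_{\sT(k')}$ are decreasing. Multiply $v_\sT$ by $\prod_x(-1)^{\kappa_x(\sT)}$. For inner $x$, the numbers $\kappa_x(\sT)$ and $\kappa_x(\sT')$ differ, by $1$, exactly when $A,B$ are decreasing and $x$ is a common letter which passes. Together with the sign in $X(A,B)$, this makes the contribution of every inner letter equal to $1$. The coefficient is now a product of boundedly many uniform factors, so it is uniform.

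Next we define $b_\sT$. Cut the concatenation of $\bs$ into the pieces of $\sT$, and move these into place by crossings $X(A,B)$. Use for this a reduced expression of the permutation of the pieces, fixed once for each permutation. Let $b_\sT$ be the result of applying these crossings to $v$. Then $b_\sT=\pm\psi_{u_\sT}v$ for some reduced expression, so the $b_\sT$ form an $\mathbb A$-basis. If $\sT$ has word $\bj$, then by Lemma \ref{shuffles} the number of crossings and the complexities of the intermediate words are bounded. Hence the transition matrix between the two bases of $e(\bj)\widehat\Pi(\bs)\otimes\mathbb A'$ is uniform. The matrices of $y_k$ and $X(A,B)$ in the basis $\{b_\sT\}$ are therefore uniform. They have entries in $\mathbb A$, and we set all $t_a=0$.

Finally, the anti-involution fixes $y_k$ and sends $X(A,B)$ to $X(B,A)$. So the matrices for $\Pi(\bs)^*$ are transposes of these.
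\end{proof}

\section{Decomposition numbers of Hecke--Clifford superalgebras}

Fix $M$. Let $\bs,\bs'$ be sequences of at most $2M(M+1)$ runs with the same content $\theta$, where $m_0(\theta)\le M$. For a vector $u\in e(\bs)\Pi(\bs')^*$, over any $\ZZ[\frac12]$-algebra, consider the equations
\begin{equation}\label{eqs}
\begin{aligned}
y_ku&=0&&\text{for all }k,\\
\psi_ku&=0&&\text{if $k,k+1$ lie in one run of }\bs,\\
y_1^{\delta_{x,0}}\psi_1\cdots\psi_{k-1}u&=0&&\text{if a run of $\bs$ begins at position $k$ with the letter }x.
\end{aligned}
\end{equation}
The first two lines say that $v\mapsto u$ defines a homomorphism $\varphi_u:\Pi(\bs)\to\Pi(\bs')^*$. Every shuffle can be performed by first bringing the initial letter of one run to position $1$, and then permuting the other positions. So the third line says that the image of $\varphi_u$ is an $R^0_\theta$-module.

Write $u$ in coordinates. By Theorem \ref{uniform} and Lemma \ref{EF}, the set $\mathcal E(\bs,\bs')$ of matrices which occur in \eqref{eqs} is a uniform function of $(\bs,\bs')$. For tame $\bj$, the restriction of $\varphi_u$ to $e(\bj)\Pi(\bs)$ is given by a matrix $N(\bs,\bs',\bj)$ of linear forms in $u$. This matrix is uniform too, since each $b_\sT$ with word $\bj$ is obtained from $v$ by boundedly many crossings. Let $\mathcal N$ be the finite set of all these matrices. The \emph{rank function} of $u$ sends each $N\in\mathcal N$ with the appropriate number of variables to the rank of $N(u)$.

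\begin{thm}\label{lift}
There is a constant $p_0(M)$ with the following property. For every prime $p>p_0(M)$, every $\ell\ge2$ and every $\theta$ with $m_0(\theta)\le M$, the simple $R^0_\theta$-modules over $\overline{\mathbb F}_p$ have the same characters $\bj\mapsto\dim e(\bj)D$ as those in characteristic $0$.
\end{thm}
\begin{proof}
For a set $\mathcal E$ as above and a rank function $\tau$, the equations $\mathcal E$ and the conditions $\operatorname{rank}N(u)\le\tau(N)$ define a scheme of finite type over $\ZZ[\frac12]$. Only finitely many such schemes occur as $\ell,\bs,\bs'$ vary. By generic flatness, we may choose $p_0(M)$ so that all of them are flat at every prime $p>p_0(M)$. Then each of their $\kk$-points lifts to an $\cO$-point.

Let $D$ be a simple $R^0_\theta(\kk)$-module. Theorem \ref{runs}, applied to $D$ and $D^*$, gives maps
\[
\Pi(\bs)_\kk\twoheadrightarrow D\hookrightarrow\Pi(\bs')^*_\kk.
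\]
Their composite is $\varphi_u$ for a solution $u$ of \eqref{eqs}. Let $\tau$ be the rank function of $u$, and lift $u$ to an $\cO$-point $\tilde u$ of the corresponding scheme. The image $Y$ of $\varphi_{\tilde u}$ is an $\cO$-free $R^0_\theta$-module, and $Y_\kk$ maps onto $D$. For every tame $\bj$, the rank of $e(\bj)Y$ is at most $\dim e(\bj)D$. So the kernel of $Y_\kk\to D$ has no tame word, and it is zero by Theorem \ref{runs}.

Thus every simple module over $\kk$ is the reduction of a simple module over $K$. By Proposition \ref{KLR}(2), the numbers of simple modules over the two fields are equal.
\end{proof}

From now on, $p=2\ell+1$ again. The central idempotent of $\cH_\theta(\kk)$ lifts to a central idempotent $z_\theta\in\cH_r(\zeta;\cO)$. Over $K$, this idempotent cuts out $\cH_\theta(K)$. Indeed, the generic simple supermodule labelled by $\la$ specialises into the summand of content $\cont(\la)$ over both $K$ and $\kk$. Theorem \ref{lift} and Proposition \ref{KLR}(3) show that the semisimple quotients of $\cH_\theta(K)$ and $\cH_\theta(\kk)$ have equal dimensions. Lemma \ref{triv} now gives the following spin analogue of James's conjecture.

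\begin{cor}\label{spin}
If $m_0(\theta)\le M$ and $p>\max(3,p_0(M))$, then $z_\theta\cH_r(\zeta;\cO)$ has trivial decomposition map.
\end{cor}

We turn to the dependence on $p$. For a strict partition $\la$ with $h$ parts, let $d_{\la,D}$ be the multiplicity of $D^\cH$ in the reduction of $S(\la)$. Let $\mathrm{Tab}(\la,\bj)$ be the set of standard shifted tableaux of shape $\la$ with residue sequence $\bj$. Each tableau contributes $2^{r-\lfloor h/2\rfloor}$ to the dimension of the corresponding eigenspace of $S(\la)$; see \cite[Part II]{Kl}. Hence
\begin{equation}\label{chi}
\chi_\la(\bj):=2^{\lfloor m_0/2\rfloor-\lfloor h/2\rfloor}\,|\mathrm{Tab}(\la,\bj)|=\sum_Dd_{\la,D}\dim e(\bj)D.
\end{equation}
If $m_0(\cont(\la))\le M$, then $\la$ has at most $M$ rows, each of length at most $Mp$, and its rows split into at most $4M$ runs. A tableau is a shuffle of these runs, and standardness is a uniform condition on the shuffle. By Lemmas \ref{EF} and \ref{shuffles}, $\chi_\la(\bj)$ is a uniform function of $\la$ and the tame word $\bj$.

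\begin{lem}\label{bounded}
In the blocks with $m_0\le M$, the row sums and column sums of $(d_{\la,D})$ are bounded.
\end{lem}
\begin{proof}
Call $\la$ and $\la'$ \emph{neighbours} if they have tableaux with a common tame word $\bj$. We claim that $\la$ has boundedly many neighbours. Let $N_\la(x)$ be the number of rows of $\la$ whose last residue exceeds $x$. It equals the number of steps $x\to x+1$ along the rows, minus the number of steps $x+1\to x$. Suppose neither $x$ nor $x+1$ is an end letter of a piece of either tableau. Then all such steps occur inside pieces, so the same count can be made in $\bj$, and $N_\la(x)=N_{\la'}(x)$. Thus the monotone functions $N_\la$ and $N_{\la'}$ differ at boundedly many places. It follows that the $i$th largest last residues of $\la$ and $\la'$ differ by a bounded amount, where empty rows are given last residue $0$. There are boundedly many row lengths with a given last residue, and the claim follows.

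Each $D$ has a tame word. By \eqref{chi}, the entries $d_{\la,D}$ are bounded, and the partitions in the support of one column are mutual neighbours. This bounds the column sums. The columns are linearly independent, since the Sergeev superalgebra is a direct factor of a group algebra. Those which meet the row $\la$ are supported on the neighbours of $\la$, so there are boundedly many of them.
\end{proof}

A \emph{parameter} is a triple $\pi=(\bs,\bs',\tau)$, where $\tau$ is the rank function of a nonzero complex solution $u$ of \eqref{eqs}. Whether $\tau$ is of this form depends only on $\mathcal E(\bs,\bs')$, so being a parameter is a uniform condition. The uniform function $\chi_\pi(\bj)=\tau(N(\bs,\bs',\bj))$ is the character of the image of $\varphi_u$ on tame words. We say that $\pi$ \emph{represents} a simple module $D$ if $\chi_\pi(\bj)=\dim e(\bj)D$ for all tame $\bj$.

\begin{thm}\label{columns}
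For large $p$, every simple module in a block with $m_0\le M$ is represented by a parameter. The statement ``$\pi$ represents a simple module $D$, and $d_{\la,D}=d$'' is uniform in $(\pi,\la,d)$.

In particular, there are constants $B,C$, depending only on $M$, such that each column of the decomposition matrix is a multiset of at most $B$ strict partitions, and whether $\la^{(1)},\dots,\la^{(b)}$ form a column depends only on their joint $C$-pattern.
\end{thm}
\begin{proof}
By Theorem \ref{lift}, the simple characters are those of characteristic $0$. By Theorem \ref{runs}, each of them is some $\chi_\pi$. Conversely, each $\chi_\pi$ is a nonempty sum of simple characters. Consider the expressions
\[
\chi_\la=\chi_{\pi_1}+\dots+\chi_{\pi_b}
\]
as functions on tame words. By Corollary \ref{LI}, each such expression refines to \eqref{chi}. So $b\le\sum_Dd_{\la,D}$, which is bounded by Lemma \ref{bounded}. Moreover, $b$ is maximal exactly when $\pi_1,\dots,\pi_b$ represent the composition factors, with their multiplicities.

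Thus $\pi$ represents a simple module $D$ if and only if it occurs in an expression of maximal length for some partition. In that case, $d_{\la,D}$ is the number of $i$ with $\chi_{\pi_i}=\chi_\pi$ in an expression of maximal length for $\chi_\la$. These descriptions involve boundedly many quantifiers over partitions, parameters and tame words, so Lemma \ref{EF} applies. The last assertion follows by quantifying over $\pi$ and $\la$.
\end{proof}

\section{The Steinberg supermodule and a double centraliser property}

In this section we work over $\kk$, so that $q=1$. We fix $n$ and $w$, and assume that $p$ is large. Put
\[
\sigma=(np-1,\dots,2p-1,p-1),\qquad \St=L(\sigma).
\]
The partition $\sigma$ is restricted. Its content has $a=(-n,0,\dots,0)$ and $m_0=n^2$. A $p$-strict partition with this vector $a$ has at least $n$ distinct parts congruent to $-1$ modulo $p$. Hence $\sigma$ is the only $p$-strict partition of its content. Also, the $p$-strict partitions with this vector $a$ and at most $n$ parts are exactly the $\sigma+p\beta$, where $\beta$ is a partition with at most $n$ parts.

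\begin{lem}\label{poly}
If all entries of all weights of a $Q(n)$-supermodule are at least $n$, then it is polynomial.
\end{lem}
\begin{proof}
As a $GL_n$-module, $\kk[Q(n)]=\kk[GL_n]\otimes E$, where $E$ is the exterior algebra on the $n^2$ odd coordinates. The weights of $E$ have entries in $[0,n]$. Let $Z$ be the coefficient space of the supermodule. The image of the contraction $Z\otimes E^*\to\kk[GL_n]$ has weights in $\NN^n$. It is therefore a polynomial $GL_n$-module \cite[II.A]{Ja}, and so it consists of polynomial functions.
\end{proof}

Call a $p$-strict partition $\mu$ with $n$ parts \emph{deep} if $\mu_n\ge(n+1)p$. Let $P(\mu)$ be the projective cover of $L(\mu)$ over $\cQ_1(n,|\mu|;\kk)$.

\begin{lem}\label{St}
\begin{enumerate}
\item If $Y$ is polynomial of degree $d\le wp$, then $\St\otimes Y$ is projective over $\cQ_1(n,|\sigma|+d;\kk)$.
\item If $\mu$ is deep and $|\mu|=|\sigma|+d\le wp$, then $P(\mu)$ is a direct summand of $\St\otimes\St^*\otimes L(\mu)$ and of $\St\otimes V^{\otimes d}$.
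\end{enumerate}
\end{lem}
\begin{proof}
By Proposition \ref{BK}(1),(2), the reduction of $L_0(\sigma)$ is $\St$. Since $\sigma=p\rho+(p-1,\dots,p-1)$, Weyl's formula gives
\[
s_{\sigma+p\beta-\rho}=s_{\sigma-\rho}\cdot s_\beta(x_1^p,\dots,x_n^p).
\]
If $|\beta|<p$, then $\ch L_{GL_n}(\beta)=s_\beta$. So \eqref{L0} and Proposition \ref{BK}(3) show that $L_0(\sigma+p\beta)$ reduces to $L(\sigma+p\beta)$. These two supermodules have the same type. By Proposition \ref{BK}(2), $L(\sigma+p\beta)$ occurs in the reduction of no other $L_0(\la)$. By Brauer reciprocity, it is projective over the Schur superalgebra. In particular, this holds for $\St\otimes\fd^{w+1}$.

For a polynomial supermodule $Z$ of degree $|\sigma|+d$, we have
\[
\Hom(\St\otimes Y,Z)\cong\Hom(\St\otimes\fd^{w+1},\,Z\otimes Y^*\otimes\fd^{w+1}).
\]
The last argument is polynomial by Lemma \ref{poly}. So this functor is exact in both $Y$ and $Z$, which proves (1).

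If $\mu$ is deep, then $Y=\St^*\otimes L(\mu)$ is polynomial by Lemma \ref{poly}, and $\St\otimes Y$ maps onto $L(\mu)$. This gives the first part of (2). By exactness in $Y$, there is a simple polynomial supermodule $Y'$ with $\Hom(\St\otimes Y',L(\mu))\ne0$. It is a composition factor of the faithful module $V^{\otimes d}$. Using exactness again, we get $\Hom(\St\otimes V^{\otimes d},L(\mu))\ne0$.
\end{proof}

Let $e\in\cH_{|\sigma|}$ be the central idempotent of content $\cont(\sigma)$, regarded as an element of $\cH_r$ for $r\ge|\sigma|$. The supermodule $\TT(n,|\sigma|)e$ is nonzero and all its composition factors are $\St$. By Lemma \ref{St}(1), it is semisimple. Hence $\TT(n,r)e$ is a nonzero direct sum of copies of $\St\otimes V^{\otimes(r-|\sigma|)}$, and it is projective if $r\le wp$.

Proposition \ref{BK}(4) does not apply here, because $r$ is much larger than $n$. The next result replaces it.

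\begin{thm}\label{DC}
For $|\sigma|\le r\le wp$, the map $e\cH_r(1;\kk)e\to\End_{\cQ_1(n,r;\kk)}(\TT(n,r)e)$ is surjective.
\end{thm}
\begin{proof}
Put $M=2w+n$, and let $z\in\cH_r$ be the sum of the central idempotents with $m_0(\theta)\le M$. A row of length $b$ contains at most $2b/p+1$ residues $0$. So $z$ acts as the identity on $\TT(n,r)$. Put $n'=M+1$. A partition with $m_0\le M$ has fewer than $n'$ rows. Hence truncation from rank $\max(r,n')$ to rank $n'$ is a Morita equivalence on the summand cut out by $z$. By Proposition \ref{BK}(4),
\begin{equation}\label{large}
\TT(n',r)z\ \text{ is projective over $\cQ_1(n',r;\kk)$, with endomorphism algebra }\cH_rz.
\end{equation}

Let $G'=Q(n')$, with natural supermodule $V'$. Let $W$ be the kernel of the projection $V'\to V$ onto the first $n$ coordinates, and let $P$ be the stabiliser of $W$. We inflate a $Q(n)$-supermodule $Y$ to $P$, and put $\mathcal I(Y)=\ind_P^{G'}Y$. Frobenius reciprocity gives $e\cH_se$-linear maps
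\[
\eta_s:\TT(n',s)e\longrightarrow\mathcal I(\TT(n,s)e)\qquad(s\ge|\sigma|).
\]
We prove by induction on $s$ that they are surjective.

Let $U$ be the opposite unipotent radical. Restriction to the big cell embeds $\mathcal I(\St)$ in $\St\otimes\kk[U]$. So the weights of $\mathcal I(\St)$ are $\le\sigma$ and have nonnegative last entry, and evaluation is injective on the $\sigma$-weight space. Every simple submodule maps onto $\St$, and so has highest weight $\sigma$. By Proposition \ref{BK}(2), every composition factor then has highest weight $\sigma$. Since $\eta_{|\sigma|}$ is onto on the $\sigma$-weight space, it is onto.

For the inductive step, let $Y=\TT(n,s)e$. The tensor identity gives an exact sequence
\[
\mathcal I(Y)\otimes V'\longrightarrow\mathcal I(Y\otimes V)\longrightarrow R^1\ind_P^{G'}(Y\otimes W).
\]
It suffices to show that the last term vanishes. By \cite{Br}, it is the first cohomology of a sheaf on the Grassmannian which has a finite filtration by the homogeneous bundles with fibres
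\[
Y\otimes W\otimes\textstyle\bigwedge^j(V_{\bar0}^*\otimes W_{\bar0})\qquad(j\ge0).
\]
These are $GL_n\times GL_{n'-n}$-modules. They have good filtrations, because $Y$ is a summand of a tensor space, the exterior power has a good filtration \cite{ABW}, and such filtrations are preserved by tensor products \cite[II.4.21]{Ja}. All weights of $Y$ have entries at least $p-1$. So the highest weight $\gamma$ of any section satisfies
\[
\gamma_n\ge p-1-(n'-n),\qquad\gamma_{n+1}\le n+1.
\]
For $p\ge n'+2$, the weight $\gamma$ is dominant for $GL_{n'}$. Kempf's vanishing theorem completes the induction.

Now let $\phi$ be a homogeneous endomorphism of $\TT(n,r)e$. The restriction of $\eta_r$ to $\TT(n',r)ez$ is still surjective. By \eqref{large}, the map $\mathcal I(\phi)$ lifts to an endomorphism of $\TT(n',r)ez$, which is given by some $h\in e\cH_re$. Applying evaluation, we see that $h$ acts as $\phi$ on $\TT(n,r)e$.
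\end{proof}

\section{Irreducible characters: the general case}

\begin{thm}\label{main}
For all $n,w\ge1$ there is a constant $p_1(n,w)$ such that $\cQ_\zeta(n,r;\cO)$ has trivial decomposition map for every prime $p>p_1(n,w)$ and every $r\le wp$. Thus, the simple $\cQ_\zeta(n,r;K)$-supermodules $L_\zeta(\la)$ are indexed by the $p$-strict partitions $\la$ of $r$ with at most $n$ parts, and
\[
\ch L_\zeta(\la)=\ch L(\la).
\]
In particular, if $p>p_1(n,n^2)$, then for every $p$-strict $\la\in\ZZ^n$ we have
\[
\ch L(\la)=\ch L_\zeta(\la^0)\cdot\ch L_{GL_n}(\la^1)^{(1)}.
\]
\end{thm}
\begin{proof}
Put $s=2n^2p$. We apply \S6 with $w$ replaced by $w'=w+2n^2$, and Corollary \ref{spin} with $M=2w'+n$.

\smallskip\noindent
{\bf Step 1.} Let $|\sigma|\le r'\le w'p$ and $A=\cQ_\zeta(n,r';\cO)$. Lift $e$ to the central idempotent of $\cH_{|\sigma|}(\zeta;\cO)$. The $A$-lattice $X=\TT(n,r')e$ has projective reduction, so it is projective. Hence $B=\End_A(X)$ is $\cO$-free and commutes with base change. By Theorem \ref{DC} and Nakayama's lemma, $B$ is a quotient of $e\cH_{r'}(\zeta;\cO)e$, and only the $z_\theta$ with $m_0(\theta)\le M$ have nonzero image. By Corollary \ref{spin} and Lemma \ref{triv}, $B$ has trivial decomposition map.

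The exact functor $\Phi=\Hom_A(X,-)$ commutes with reduction. Over either field, it gives a bijection from the simple modules which it does not kill to the simple $B$-modules. By Lemma \ref{St}(2), it kills no simple summand of an $L(\mu)$ with $\mu$ deep. Let $L$ be a simple $A_K$-module such that all composition factors of its reduction are deep. Since $\Phi(L)$ has simple reduction, we conclude:
\begin{equation}\label{star}
\text{the reduction of $L$ is simple, and it determines $L$.}
\end{equation}

\smallskip\noindent
{\bf Step 2.} We lift $\fd^{2n}$. This is $L(\mu)$ for the deep partition $\mu=(2np,\dots,2np)$ of $s$. By Lemma \ref{St}(2), the entries of the weights of $P(\mu)$ are at least $2np-(n-1)p=(n+1)p$. So all composition factors of $P(\mu)$ are deep. Choose a simple $\cQ_\zeta(n,s;K)$-module whose reduction contains $\fd^{2n}$. It is a quotient of the lift of $P(\mu)$ to $K$, so \eqref{star} applies to it. Hence it is one-dimensional and invariant under the parity automorphism. It defines a superalgebra homomorphism $g:\cQ_\zeta(n,s;\cO)\to\cO$ which reduces to $\fd^{2n}$.

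\smallskip\noindent
{\bf Step 3.} Let $r\le wp$. By \eqref{Delta}, we have a homomorphism
\[
(1\otimes g)\Delta:\cQ_\zeta(n,r+s;\cO)\longrightarrow\cQ_\zeta(n,r;\cO).
\]
Its reduction is dual to multiplication by the $2np$-th power of the determinant of the even coordinates. This multiplication is injective, so the homomorphism is surjective. Thus a simple $\cQ_\zeta(n,r;K)$-module $L$ inflates to a simple $\cQ_\zeta(n,r+s;K)$-module. The reduction of the inflation is the reduction of $L$ tensored with $\fd^{2n}$, and all its composition factors are deep. By \eqref{star}, the reduction of $L$ is simple and determines $L$. So the decomposition map is trivial.

The remaining assertions follow from Proposition \ref{BK}(1),(3), since $|\la^0|\le n^2p$.
\end{proof}

We now show that these characters are independent of $p$. For $\nu\in\ZZ^n$, put
\[
Z(\nu)=2^{\lceil n/2\rceil}x^\nu\prod_{i<j}\frac{(1+x_j/x_i)\big(1-(x_j/x_i)^p\big)}{1-x_j/x_i}.
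\]
Up to a power of $2$, this is the character of a baby Verma supermodule. By triangularity, there is a unique expansion
\begin{equation}\label{baby}
Z(\nu)=\sum_{\mu\le\nu}\widehat d_{\nu,\mu}\,x^{p\mu^1}\ch L(\mu^0),
\end{equation}
and $\widehat d_{\nu,\nu}\ne0$. Put $\widehat d_{\nu,\mu}=0$ if $\mu\not\le\nu$.

\begin{thm}\label{indep}
For all $n,w\ge1$ there is a constant $C$ with the following property. For large primes $p$ and weights $\nu,\mu\in[-wp,wp]^n$, the multiplicity $\widehat d_{\nu,\mu}$ is a nonnegative integer which depends only on the $C$-pattern of $(\nu,\mu)$, and not otherwise on $p$.
\end{thm}
\begin{proof}
Let $\beta=b\,(n,n-1,\dots,1)$, where $b$ is large in terms of $n$ and $w$, and let $p$ be large in terms of $b$. Write $\tilde\kappa=\kappa+p\beta$. We first show that
\begin{equation}\label{generic}
\widehat d_{\nu,\mu}=[L_0(\tilde\nu):L(\tilde\mu)],
\end{equation}
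where the right side is a multiplicity in the reduction. Both sides vanish unless $\mu\le\nu$. In that case $\nu-\mu$ has height at most $2n^2wp$. Work modulo the monomials $x^{\tilde\kappa}$ for which $\nu-\kappa$ has height greater than $2n^2wp$. For the remaining $\kappa\le\nu$, the weight $\kappa^1$ is bounded. So $\kappa^1+\beta$ is a partition with large gaps and of size less than $p$. In Weyl's formula only the identity element then contributes. By \eqref{L0} and Proposition \ref{BK}(3), we get
\[
\ch L_0(\tilde\nu)\equiv Z(\nu)\,\Gamma,\qquad \ch L(\tilde\kappa)\equiv x^{p\kappa^1}\ch L(\kappa^0)\,\Gamma,
\]
where $\Gamma=x^{p\beta}\prod_{i<j}(1-(x_j/x_i)^p)^{-1}$. Dividing by $\Gamma$ gives \eqref{generic}.

Let $r=|\tilde\mu|$, which is at most a bounded multiple of $p$. Choose $M$ accordingly, as in \S6. Use the functor $\Phi$ of the previous proof, but now for $\cQ_1(n,r;\cO)$. By Sergeev duality, $\Phi(L_0(\la))=eS(\la)$. By Theorem \ref{DC}, each nonzero $\Phi(L(\kappa))$ is $eD^\cH$ for a unique simple module $D$. For this $D$,
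\begin{equation}\label{transfer}
[L_0(\la):L(\kappa)]=d_{\la,D}\quad\text{for all strict $\la$ with at most $n$ parts.}
\end{equation}
Every $D$ such that $eD^\cH\ne0$, and $d_{\la,D}\ne0$ for some such $\la$, arises in this way from some $\kappa$.

We claim that the module $D$ attached to $\kappa=\tilde\mu$ is characterised by two conditions:
\begin{enumerate}
\item[(a)] $eD^\cH\ne0$;
\item[(b)] $\tilde\mu$ is the lexicographically least $\la$ with at most $n$ parts for which $d_{\la,D}\ne0$.
\end{enumerate}
These conditions hold for that module, as $\tilde\mu$ is strict and deep. Conversely, suppose $D$ satisfies them and is attached to $\kappa$. Then $\kappa\le\tilde\mu$, so $\kappa_n\ge\tilde\mu_n$ and $\kappa$ is deep. By Brauer reciprocity, $\tilde\mu$ is a weight of $P(\kappa)$. Lemma \ref{St}(2) gives
\[
\kappa\le\tilde\mu\le\kappa+p\,(n-1,n-3,\dots,1-n).
\]
So $|\kappa_i-\tilde\mu_i|\le n^2p$ for all $i$. Since $b$ is large, $\kappa$ is strict. Then $d_{\kappa,D}\ne0$ by \eqref{transfer}, and (b) forces $\kappa=\tilde\mu$.

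Condition (a) says that some word of $D$ begins with a word of content $\cont(\sigma)$. The weight space of $V(\Lambda_0)$ for this content is one-dimensional, since $\sigma$ is the only $p$-strict partition of its content. By Theorem \ref{runs}, it is spanned by a vector $f_{\mathbf i}v_0$ with $\mathbf i$ of complexity at most $2M(M+1)$. This vector is killed by $f_1,\dots,f_\ell$ by \eqref{norm}, since $a=(-n,0,\dots,0)$ and $m_0=n^2$. By Lemma \ref{span}, condition (a) may therefore be tested on tame words. So it is a uniform condition on a parameter representing $D$.

By Theorem \ref{columns} and Lemma \ref{EF}, the statement ``some $D$ satisfies (a), (b) and $d_{\tilde\nu,D}=d$'' is uniform in $(\nu,\mu,d)$. By \eqref{generic} and \eqref{transfer}, it says that $\widehat d_{\nu,\mu}=d$.
\end{proof}

\begin{rem}
Let $\la$ be restricted. To recover $\ch L(\la)$ by inverting \eqref{baby}, one needs only the weights between $(\la_n,\dots,\la_1)$ and $\la$. These lie in $[-n^2p,n^2p]^n$. Thus, with $w=n^2$, one finite table determines the restricted irreducible characters of $Q(n)$ for all large $p$. By Theorem \ref{main}, it also determines those of the quantum queer supergroup at $\zeta$. Once $\ell\ge(2n+1)(C+1)$, the set of $C$-patterns which occur no longer depends on $\ell$. So the table can be read off from any one sufficiently large prime.
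\end{rem}

\section{Irreducible characters: the typical case}

A strict partition $\la$ with $n$ parts is \emph{typical} if $p\nmid\la_i+\la_j$ for all $i\le j$. For fixed $n$, the proportion of restricted weights which are typical tends to $1$ as $p$ grows. The next proof uses restriction to the even subgroup, induction and translation, as Frisk and Mazorchuk \cite{FM} did for category $\mathcal O$ in characteristic $0$. See \cite{Fa} for a related comparison of canonical bases.

\begin{thm}\label{typical}
If $p>n^2$ and $\la$ is typical, then
\[
\ch L(\la)=2^{\lceil n/2\rceil}\prod_{i<j}(x_i+x_j)\cdot\ch L_{GL_n}(\la-\rho).
\]
\end{thm}
\begin{proof}
Let $\Omega$ be the set of strictly decreasing $\nu\in\ZZ^n$ with the same sum as $\la$ and the same multiset of entries modulo $p$. Then $\Omega-\rho$ is a linkage class for $GL_n$. Since $\la$ is typical, its content has $\sum_i|a_i|=n$, so the vector $a$ determines this multiset. By Proposition \ref{BK}(2), after twisting by powers of $\fd$, the set $\Omega$ also labels a union of blocks for $Q(n)$.

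Let $E$ be the rational span of the $s_{\nu-\rho}$ with $\nu\in\Omega$, and let $\pr$ be the projection onto $E$ along the other Weyl characters. By \eqref{L0}, for every strictly decreasing $\nu$, a multiple of $s_\rho s_{\nu-\rho}$ is the character of a $Q(n)$-supermodule whose composition factors are linked to $\nu$. So the $\ch L(\nu)$ with $\nu\in\Omega$ span $s_\rho E$, and projection onto the blocks $\Omega$ sends $s_\rho f$ to $s_\rho\pr(f)$.

As $p>n^2$, we may choose integers $b_i\equiv\la_i\pmod p$ with $|b_i-b_j|<p-n$. Add to $\la$ a permutation of $\rho$ which is ordered in the same way as the $b_i$. The result $\la'$ lies inside an alcove, for the hyperplanes $\xi_i-\xi_j\in p\ZZ$, whose closure contains $\la$. Let $\pr'$ be the projection for the $GL_n$-linkage class of $\la'-\rho$, and let $s_\rho^*$ be the dual of $s_\rho$. The maps $f\mapsto\pr'(s_\rho f)$ and $f'\mapsto\pr(s_\rho^*f')$ are those induced by the translation functors between the two classes. By \cite[II.7.6--7.8]{Ja},
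\begin{equation}\label{translate}
\pr\big(s_\rho^*\pr'(s_\rho f)\big)=mf\qquad(f\in E),
\end{equation}
where $m$ is the order of the stabiliser of $\la$ in the affine Weyl group.

Call a virtual character \emph{effective} if a positive multiple of it is a character. Let $f\in E$. If $s_\rho f$ is effective for $Q(n)$, then it is effective for $GL_n$ by restriction. By \eqref{translate}, so is $f$. Conversely, suppose $f$ is effective for $GL_n$. Then so is $f'=\pr'(s_\rho f)$. Induction from $GL_n$ to $Q(n)$ multiplies characters by
\[
\prod_{i,j}(1+x_i/x_j)=2^ns_\rho s_\rho^*.
\]
Inducing $f'$ and projecting onto $\Omega$, we see that $2^nm\,s_\rho f$ is effective for $Q(n)$.

Thus multiplication by $s_\rho$ identifies the two cones of effective elements. It therefore matches their extremal rays, which are spanned by the irreducible characters. Comparing highest terms gives the formula.
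\end{proof}

By \cite{AJS} and Theorem \ref{main}, it follows that for large $p$ the typical restricted irreducible characters, of $Q(n)$ and of the quantum queer supergroup at $\zeta$, are given by affine Kazhdan--Lusztig polynomials of type $A$. We finish by showing that the hypothesis on $p$ in Theorem \ref{main} cannot be dropped.

\begin{cor}\label{sharp}
Let $n\ge2$ and $p>n^2$. If $\cQ_\zeta(n,r;\cO)$ has trivial decomposition map for all $r\le n^2p$, then Lusztig's character formula holds for the restricted weights in the principal block of $SL_n$ in characteristic $p$. Hence the least possible value of $p_1(n,n^2)$ grows at least exponentially with $n$.
\end{cor}
\begin{proof}
Lift such a weight to a weight $\kappa$ of $GL_n$ so that the entries of $\la=\kappa+\rho$ are congruent to $1,\dots,n$ in some order, and $1\le\la_n\le n$. Then $\la$ is typical and $|\la|\le n^2p$. Put $f=\ch L_{GL_n}(\kappa)$. By the hypothesis and Theorem \ref{typical}, a multiple of $s_\rho f$ is the character of $L_\zeta(\la)$. Restricting to the $q$-Schur algebra shows that $s_\rho f$ is effective for quantum $GL_n$ at $\zeta$. The quantum linkage classes are the same as the modular ones, so \eqref{translate} shows that $f$ is effective for quantum $GL_n$.

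Hence $f$ is at least the quantum irreducible character of highest weight $\kappa$, coefficient by coefficient. Reduction modulo $p$ gives the opposite inequality. So the two characters are equal, and the quantum one is given by Lusztig's formula; see \cite[II.H]{Ja}. By \cite{Wi}, Lusztig's formula fails for $SL_n$ at primes which grow exponentially with $n$.
\end{proof}

\end{document}
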